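\documentclass[11pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bu}{\mathbf u}
\newcommand{\bfr}{\mathbf r}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Large deviations in sparse random graphs by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Puhalskii's joint large deviation principle
for the number of connected components of the sparse random graph,
their sizes, and their numbers of excess edges. The law of the
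components is written as the weight of a forest times one factor for
each component. Comparing the forest weight with a product of Poisson
probabilities gives both the upper and the lower bound. No stochastic
processes or variational problems on function spaces are involved. The
proof also yields the principle in a finer topology, namely $\ell_1$
for the excess edges.
\end{abstract}

\section{Introduction}

Let $\mathcal G(n,p)$ be the graph on $\{1,\ldots,n\}$ in which the
possible edges are present independently, each with probability $p$. We
take $p=c_n/n$ with $c_n\to c>0$. Typically such a graph has at most one
giant component, that is, one whose size is of order $n$. At an
exponential cost it can have several, their numbers of edges can be
atypical, and so can the total number of components. The main theorem of
Puhalskii (2005, Theorem 2.1) is a large deviation principle (LDP) that
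gives the cost of all these deviations jointly. It is derived there from
an LDP for an exploration process, whose proof relies on semimartingale
theory and idempotent probability, by solving variational problems for
the excursions of that process. The purpose of this paper is to prove
the theorem directly.

Parts of the theorem have been reached by other means. O'Connell (1998)
found the LDP for the size of the largest component. Biskup, Chayes and
Smith (2007) treated the total size of the large components, using a
saddle-point analysis of forests and a brief argument for the
probability of connectedness, whose asymptotics go back to Stepanov
(1970). The closest work is that of Andreis, K\"onig and Patterson
(2021). Starting from the exact law of the component sizes, they prove
an LDP for the empirical measures of the microscopic and the macroscopic
sizes. It does not record excess edges, and its contraction to the
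number of components and the giant sizes is not identified there with
Puhalskii's formula. Sun (2023) represents the sizes by a conditioned
compound Poisson process in order to study moderate deviations. Andreis
and Veshaj (2026) apply the G\"artner--Ellis theorem to the edge counts
of a multitype graph conditioned to be connected, an argument that they
attribute to joint work of Andreis with Chin, Dickson, Donderwinkel, van
der Hofstad and Malhotra. We know of no proof of the full theorem other
than the original one.

We draw on each of these approaches. The product formula, the tree
profile and the use of components of intermediate size to absorb spare
vertices have counterparts in Andreis, K\"onig and Patterson (2021). The
Poisson comparison is akin to Sun's representation. The connectedness
estimate and its proof are essentially those of Biskup, Chayes and Smith
(2007), and the excess of a single giant component is handled as in
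Andreis and Veshaj (2026).

The brevity comes from three observations. First, inserting a tree of
any size changes the forest weight by at most a power of $n$. The giant
components can therefore be detached, and the total number of vertices
can be adjusted, at no exponential cost. Second, what remains is a
Poisson probability times the exponential of an affine function. Such
probabilities sum to at most one, which gives the upper bound, and they
are not exponentially small at the mode, which gives the lower bound. We
thus need no LDP for an empirical measure, no local limit theorem, and
no enumeration of connected graphs by their number of edges. Third, a
single moment inequality gives exponential tightness in $\ell_1$, so
that no work has to be done in Orlicz spaces. The process-level, normal
and moderate deviation results of Puhalskii (2005) are not considered
here.

Section~\ref{sec:main} derives the product formula and states the
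theorem. Section~\ref{sec:prel} lists the textbook facts that we use and
proves three lemmas. Section~\ref{sec:proof} proves the theorem.

\section{The product formula and the main result}\label{sec:main}

The excess of a connected graph with $k$ vertices and $k-1+\ell$ edges
is $\ell$. Write $\alpha^n$ for the number of components of
$\mathcal G(n,c_n/n)$, $U^n=(U^n_1,U^n_2,\ldots)$ for their sizes in
non-increasing order, and $R^n=(R^n_1,R^n_2,\ldots)$ for their excesses
in the same order. Both sequences are continued by zeros. Components of
equal size may be ordered by any rule. We assume that $0<c_n<n$ and put
\[
X^n=(\alpha^n/n,\,U^n/n,\,R^n/n),\qquad
\lambda=\lambda_n=\frac{c_n}{n-c_n},
\]
so that $n\lambda\to c$. A given graph with $M$ edges has probability
$(1+\lambda)^{-\binom n2}\lambda^M$.

For $k\in\N$ let
\[
t_k=\frac{k^{k-2}e^{-k}}{k!},\qquad
W_k(x)=\frac1{k^{k-2}}\sum_g x^{\operatorname{excess}(g)},
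\]
where $g$ runs over the connected graphs on $\{1,\ldots,k\}$, and let
$W_0=1$. By Cayley's formula, $W_k(0)=1$. A \emph{partition} is a
non-increasing sequence $\bk=(k_1,k_2,\ldots)$ of non-negative integers
with finite sum $\abs{\bk}$. Its positive entries are its \emph{parts}.
We write $j(\bk)$ for the number of parts and $\nu_k$ for the number of
parts equal to $k$. For $\abs{\bk}\le n$ define the \emph{forest weight}
\begin{equation}\label{eq:F}
F_n(\bk)=A_n\prod_{k\ge1}\frac{(t_k/\lambda)^{\nu_k}}{\nu_k!},
\qquad
A_n=n!\,(e\lambda)^n(1+\lambda)^{-\binom n2}=e^{n(\log c-c/2)+o(n)}.
\end{equation}

If $\abs{\bk}=n$, there are $n!/\prod_k\bigl((k!)^{\nu_k}\nu_k!\bigr)$
ways to split the vertices into sets with sizes $\bk$. The probability
that given such sets are the vertex sets of the components is
$(1+\lambda)^{-\binom n2}\prod_{i\le j(\bk)}
\lambda^{k_i-1}k_i^{k_i-2}W_{k_i}(\lambda)$. Hence
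\begin{equation}\label{eq:law}
\bP(U^n=\bk)=F_n(\bk)\prod_i W_{k_i}(\lambda).
\end{equation}
Moreover, given the vertex sets of the components, their excesses are
independent, and a component of size $k$ has excess distributed as a
variable $\xi^n_k$ with
\begin{equation}\label{eq:xi}
\bE\,s^{\xi^n_k}=\frac{W_k(s\lambda)}{W_k(\lambda)},\qquad
\bP(\xi^n_k=0)=\frac1{W_k(\lambda)}.
\end{equation}

We turn to the statement. Random elements $X^n$ of a metric space obey
the LDP for scale $n$ with action functional $I$ if the sets
$\{I\le B\}$, $B\in\R_+$, are compact,
$\limsup_n n^{-1}\log\bP(X^n\in C)\le-\inf_CI$ for closed $C$, and
$\liminf_n n^{-1}\log\bP(X^n\in O)\ge-\inf_OI$ for open $O$.

Let $\mathbb S$ be the set of summable non-negative sequences, and let
$\mathbb S_1$ consist of the non-increasing ones with sum at most $1$.
We give $\mathbb S$ the $\ell_1$ metric. We give $\mathbb S_1$ the
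product topology, in which it is compact and metrisable. Puhalskii
(2005) equips both sets with the metric
\[
d_\chi(\bu,\bu')=\inf\Bigl\{\epsilon>0:\
\sum_i\chi\bigl(\abs{u_i-u_i'}/\epsilon\bigr)\le1\Bigr\},
\]
where $\chi:\R_+\to\R_+$ is convex, vanishes only at $0$, and satisfies
$\chi(x)=o(x)$ as $x\to0$.

With the conventions $0/0=1$ and $0\cdot\infty=0$, let
$\pi(x)=x\log x-x+1$ and
\begin{gather*}
K_\rho(u)=u\log\frac{\rho u}{1-e^{-\rho u}}-\frac{\rho u^2}2,\qquad
L_c(u)=(1-u)\log(1-u)+(c-\log c)u-\frac{cu^2}2,\\
J(u,r)=\sup_{\rho\in\R_+}\Bigl(K_\rho(u)+r\log\frac\rho c\Bigr).
\end{gather*}
For $a,b\in[0,1]$ let $H(a,b)=\infty$ if $a>b$, and otherwise
\begin{equation}\label{eq:H}
H(a,b)=L_c(1-v)+\frac{cv^2}2\,\pi\Bigl(\frac{2(v-a)}{cv^2}\Bigr),
\qquad v=b\wedge 2a.
\end{equation}

\begin{theorem}\label{the:main}
If $c_n\to c>0$, then $X^n$ obeys the LDP in
$[0,1]\times\mathbb S_1\times\mathbb S$ for scale $n$ with action
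functional
\[
I(a,\bu,\bfr)=\sum_{i=1}^\infty J(u_i,r_i)
+H\Bigl(a,\,1-\sum_{i=1}^\infty u_i\Bigr).
\]
The same holds when $\mathbb S_1$ and $\mathbb S$ carry any of the
metrics $d_\chi$.
\end{theorem}

For $b=1-\sum_iu_i$ we have $1-v=(1-2a)\vee\sum_iu_i$, so the second
assertion is exactly Theorem 2.1 of Puhalskii (2005). The first is
stronger. For example, the graph has $n-\alpha^n+\sum_iR^n_i$ edges, and
$\sum_ir_i$ is continuous in $\ell_1$ but not for $d_\chi$. The first
assertion thus gives, by contraction, an LDP for $X^n$ jointly with the
number of edges divided by $n$.

The series in $I$ has a sum in $(-\infty,\infty]$, because
$J(u,r)\ge K_c(u)\ge-cu^2/2$. The supremum defining $J$ is unchanged if
$\rho=0$ is left out. Also, $J(0,0)=0$ and $J(0,r)=\infty$ for $r>0$.
Expanding \eqref{eq:H} gives, for $a\le b$,
\begin{equation}\label{eq:H2}
H(a,b)=\frac c2-\log c+a\log(cv)+(v-a)(\log y-1),\qquad
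y=\frac{2(v-a)}v,
\end{equation}
where a term with a zero factor is omitted. The proof explains the two
parameters. Of the $bn$ vertices outside the giant components, about
$vn$ form small trees whose sizes are distributed as in a random graph
of mean degree $y\le1$. The mean size of these trees is
$1/(1-y/2)\le2$, which accounts for the cap $v\le2a$. The other vertices
lie in $o(n)$ trees of intermediate size.

\section{Technical preliminaries}\label{sec:prel}

Terms $o(n)$ may depend on fixed parameters, but they are uniform over
partitions. Besides the formulas of Cayley and Stirling and the
contraction principle, we use three textbook facts.

\smallskip\noindent
(A) \emph{Tree series} (Flajolet and Sedgewick 2009, Section II.5). For
$z\in(0,1]$,
\[
\sum_{k\ge1}\frac{k^{k-1}}{k!}(ze^{-z})^k=z,\qquad
\sum_{k\ge1}\frac{k^{k-2}}{k!}(ze^{-z})^k=z-\frac{z^2}2.
\]

\smallskip\noindent
(B) \emph{G\"artner--Ellis lower bound} (Dembo and Zeitouni 1998,
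Theorem 2.3.6). Let $\xi_n$ be real random variables such that
$n^{-1}\log\bE e^{s\xi_n}\to\Lambda(s)$ for all $s\in\R$, with $\Lambda$
finite and differentiable. Then for $r\in\R$ and $\epsilon>0$,
\[
\liminf_n n^{-1}\log\bP(\abs{\xi_n/n-r}<\epsilon)
\ge-\sup_s\bigl(sr-\Lambda(s)\bigr).
\]

\smallskip\noindent
(C) \emph{Local bounds suffice} (Dembo and Zeitouni 1998, Theorem 4.1.11
and Lemma 1.2.18). Let $X^n$ be exponentially tight: for each $B$ there
is a compact set $C$ with
$\limsup_n n^{-1}\log\bP(X^n\notin C)\le-B$. Suppose that at every point
$\upsilon$
\begin{equation}\label{eq:local}
\inf_{O\ni\upsilon}\limsup_n\frac1n\log\bP(X^n\in O)\le-I(\upsilon)\le
\inf_{O\ni\upsilon}\liminf_n\frac1n\log\bP(X^n\in O),
\end{equation}
where $O$ runs over open sets. Then $I$ has compact level sets and $X^n$
obeys the LDP with action functional $I$.

\smallskip
The first lemma deals with a single component.

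\begin{lemma}\label{le:W}
\begin{enumerate}
\item For $k\ge0$ and $x\ge0$, we have $1\le W_k(x)\le e^{xk^2/2}$.
\item If $nx_n\to\rho>0$, then $\log W_k(x_n)=-nK_\rho(k/n)+o(n)$
uniformly in $0\le k\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every connected graph consists of a spanning tree and a set of further
edges. Hence $1\le W_k(x)\le(1+x)^{\binom k2}$, which proves part 1.

Let $x>0$ and $q=1/(1+x)$. The probability that $\mathcal G(k,1-q)$ is
connected is
\begin{equation}\label{eq:mu}
\mu_k=(1+x)^{-\binom k2}x^{k-1}k^{k-2}W_k(x).
\end{equation}
Following Biskup, Chayes and Smith (2007), we show that for $k\ge2$
\begin{equation}\label{eq:conn}
k^{-1}(1-q^{k-1})^{k-1}\le\mu_k\le(1-q^{k-1})^{k-1}.
\end{equation}
Consider the directed graph on $\{1,\ldots,k\}$ whose arcs are present
independently with probability $1-q$. Let $\mu_k'$ be the probability
that vertex $1$ can be reached from every vertex. Decomposing according
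to the set of vertices from which $1$ can be reached gives
$\sum_{l=1}^k\binom{k-1}{l-1}\mu_l'\,q^{l(k-l)}=1$. Decomposing the
undirected graph according to the component of $1$ gives the same
recursion for $\mu_k$. Hence $\mu_k=\mu_k'$.

For $1$ to be reachable from everywhere, each other vertex must have an
outgoing arc. This event has probability $(1-q^{k-1})^{k-1}$. Given that
it occurs, select one outgoing arc uniformly at each of these vertices.
The $(k-1)^{k-1}$ possible selections are equally likely, and $k^{k-2}$
of them are trees directed towards $1$. Since
$k^{k-2}/(k-1)^{k-1}\ge1/k$, we obtain \eqref{eq:conn}.

As $K_\rho$ is continuous on $[0,1]$, it suffices to prove part 2 along
subsequences for which $k/n\to u$. If $u=0$, part 1 applies. If $u>0$
and $x=x_n$, then $kx\to\rho u$ and $q^{k-1}\to e^{-\rho u}$, so by
\eqref{eq:mu} and \eqref{eq:conn}
\[
n^{-1}\log W_k(x_n)\to
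u\log(1-e^{-\rho u})+\rho u^2/2-u\log(\rho u)=-K_\rho(u).\qedhere
\]
\end{proof}

The other two lemmas concern the forest weight. Given $w>0$ and
$z\in(0,1]$, set
\[
\theta_k=w\,\frac{k^{k-2}z^{k-1}e^{-zk}}{k!},\qquad
Q_n(\bk)=\prod_{k\ge1}e^{-n\theta_k}\frac{(n\theta_k)^{\nu_k}}{\nu_k!}.
\]
By (A),
\begin{equation}\label{eq:theta}
\sum_k\theta_k=w(1-z/2),\qquad\sum_kk\theta_k=w.
\end{equation}
Thus $Q_n$ is the law of a random partition whose multiplicities $\nu_k$
are independent Poisson variables. Define also the affine function
\[
h_{w,z}(a,b)=\frac c2-\log c+a\log(cw)+(b-a)\log z+(1-z)b-w(1-z/2).
\]

\begin{lemma}\label{le:F}
Let $\abs{\bk}\le n$.
\begin{enumerate}
\item If $\bk'$ is $\bk$ with one part deleted, then
$n^{-3}\le F_n(\bk)/F_n(\bk')\le n^3$, provided that $n$ exceeds a bound
not depending on $\bk$.
\item For fixed $w$ and $z$,
\[
F_n(\bk)=Q_n(\bk)
\exp\Bigl(-nh_{w,z}\bigl(j(\bk)/n,\abs{\bk}/n\bigr)+o(n)\Bigr).
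\]
\end{enumerate}
\end{lemma}

\begin{proof}
If the deleted part is $k$, the ratio in part 1 equals
$t_k/(\lambda\nu_k)$. Here $1\le\nu_k\le n$, $n\lambda\to c$, and
$e^{-1}n^{-5/2}\le t_k\le1$ by Stirling's formula. This proves part 1.
For part 2, substitute
$t_k/\lambda=n\theta_k\,(n\lambda w)^{-1}z^{1-k}e^{-(1-z)k}$ in
\eqref{eq:F} and use \eqref{eq:theta} to get
\[
F_n(\bk)=Q_n(\bk)\,A_n\,e^{nw(1-z/2)}\,(n\lambda w)^{-j(\bk)}\,
z^{j(\bk)-\abs{\bk}}\,e^{-(1-z)\abs{\bk}}.
\]
The claim follows since $n\lambda\to c$ and $j(\bk)\le n$.
\end{proof}

\begin{lemma}\label{le:H}
Let $a,b\in[0,1]$.
\begin{enumerate}
\item We have $\sup_{w,z}h_{w,z}(a,b)\ge H(a,b)$.
\item If $a\le b$, there are partitions $\bl^n$ with all parts at most
$\sqrt n$ such that $\abs{\bl^n}\le bn$, $j(\bl^n)/n\to a$, and
$F_n(\bl^n)=e^{-nH(a,b)+o(n)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $0<a<b$. Take $w=v$ and $z=y$ from \eqref{eq:H} and
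\eqref{eq:H2}, noting that $y\in(0,1]$. Either $v=b$ or $y=1$, and in
the latter case $h_{v,y}$ does not depend on its second argument. Since
$vy/2=v-a$, it follows from \eqref{eq:H2} that
\[
h_{v,y}(a,b)=h_{v,y}(a,v)=H(a,b).
\]
This gives part 1. Let $\bl^n$ have $\lfloor n\theta_k\rfloor$ parts
equal to $k$ for each $k\le\sqrt n$, and no others. By \eqref{eq:theta},
$\sum_k\theta_k=a$ and $\sum_kk\theta_k=v$. Hence
$\abs{\bl^n}\le vn\le bn$ and, by dominated convergence,
$j(\bl^n)/n\to a$ and $\abs{\bl^n}/n\to v$. By Stirling's formula, a
Poisson variable with mean $x$ equals $\lfloor x\rfloor$ with
probability at least $e^{-2}(1+x)^{-1/2}$. Therefore
\[
1\ge Q_n(\bl^n)\ge\bigl(e^{-2}(1+n)^{-1/2}\bigr)^{\sqrt n}
\exp\Bigl(-n\sum_{k>\sqrt n}\theta_k\Bigr)=e^{o(n)},
\]
and part 2 follows from Lemma~\ref{le:F}(2).

The remaining cases are immediate from \eqref{eq:F} and \eqref{eq:H2}.
If $a=0$, then $H(a,b)=c/2-\log c$; take $z=1$ and $w\to0$ in part 1,
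and the empty partition in part 2. If $a=b>0$, then
$H(a,b)=c/2-\log c+a\log(ca)$; take $w=a$ and $z\to0$ in part 1, and
$\lfloor an\rfloor$ parts equal to $1$ in part 2. If $a>b$, then
$h_{1,z}(a,b)\to\infty$ as $z\to0$.
\end{proof}

\section{Large deviations for the components}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
We verify the hypotheses of (C) and then pass to the metrics $d_\chi$.

\medskip\noindent\emph{Exponential tightness.}
Since $i\le n/U^n_i$ for $i\le\alpha^n$, we have by \eqref{eq:xi} and
Lemma~\ref{le:W}(1)
\[
\bE\prod_{i\le\alpha^n}(2i)^{R^n_i}
\le\bE\prod_{i\le\alpha^n}(2n/U^n_i)^{R^n_i}
\le\bE\prod_{i\le\alpha^n}e^{n\lambda U^n_i}=e^{\lambda n^2}.
\]
So $R^n/n$ lies outside the set
$\{\bfr\in\mathbb S:\sum_ir_i\log(2i)\le B\}$ with probability at most
$e^{(c-B)n+o(n)}$. This set is closed and bounded in $\ell_1$ and has
uniformly small tails, so it is compact. As $[0,1]\times\mathbb S_1$ is
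compact too, $X^n$ is exponentially tight.

\medskip\noindent\emph{The upper bound in \eqref{eq:local}.}
Fix $m\in\N$, $\rho_1,\ldots,\rho_m>0$, $w>0$ and $z\in(0,1]$, and
consider the continuous function
\[
f(a,\bu,\bfr)=\sum_{i\le m}
\Bigl(K_{\rho_i}(u_i)+r_i\log\frac{\rho_i}c\Bigr)
+h_{w,z}\Bigl(a,\,1-\sum_{i\le m}u_i\Bigr).
\]
We claim that
\begin{equation}\label{eq:moment}
\bE\,e^{nf(X^n)}\le e^{cn/(2m)+o(n)}.
\end{equation}
Let $\abs{\bk}=n$ and $\bk'=(k_{m+1},k_{m+2},\ldots)$. Once the vertex
sets of the components are given, there are at most $n^m$ ways to fill
the first $m$ places in their list, whatever the rule for ties. Summing
over these ways and using \eqref{eq:law} and \eqref{eq:xi}, we get
\begin{multline*}
\bE\bigl[e^{nf(X^n)};\,U^n=\bk\bigr]\le
\Bigl[n^m\prod_{i\le m}e^{nK_{\rho_i}(k_i/n)}
W_{k_i}(\lambda\rho_i/c)\Bigr]\\
\times\Bigl[\prod_{i>m}W_{k_i}(\lambda)\Bigr]
\Bigl[F_n(\bk)\,e^{nh_{w,z}(j(\bk)/n,\,\abs{\bk'}/n)}\Bigr].
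\end{multline*}
The first factor is $e^{o(n)}$ by Lemma~\ref{le:W}(2). The second is at
most $e^{\lambda n^2/(2m)}$ by Lemma~\ref{le:W}(1), because $k_i\le n/m$
for $i>m$. In the third, Lemma~\ref{le:F}(1) and the bound
$0\le j(\bk)-j(\bk')\le m$ let us replace $\bk$ by $\bk'$ at the cost of
a factor $e^{o(n)}$. By Lemma~\ref{le:F}(2), the third factor is
therefore $e^{o(n)}Q_n(\bk')$. Each $\bk'$ comes from at most $(n+1)^m$
partitions $\bk$ of $n$, and $\sum_{\bk'}Q_n(\bk')\le1$. Summing over
$\bk$ proves \eqref{eq:moment}.

Let $\upsilon=(a,\bu,\bfr)$. Markov's inequality, applied to the open
sets $\{f>f(\upsilon)-\epsilon\}$, shows that the leftmost member of
\eqref{eq:local} is at most $-f(\upsilon)+c/(2m)$. Optimise over
$\rho_1,\ldots,\rho_m$, then let $m\to\infty$, and finally optimise over
$w$ and $z$ by Lemma~\ref{le:H}(1). The resulting bound is
$-I(\upsilon)$.

\medskip\noindent\emph{The lower bound in \eqref{eq:local}.}
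Let $\upsilon=(a,\bu,\bfr)$ and $b=1-\sum_iu_i$. We may assume that
$I(\upsilon)<\infty$. Then $a\le b$, and $r_i=0$ whenever $u_i=0$.

We build a partition $\bk^n$ of $n$ from the partition $\bl^n$ of
Lemma~\ref{le:H}(2). First add those of the numbers
$\lfloor nu_i\rfloor-i$, $i\in\N$, that exceed $\sqrt n$. They are
distinct, there are at most $\sqrt n$ of them, and their sum is at most
$(1-b)n$. The total is now at most $n$. Make it equal to $n$ by adding
parts of size $\lfloor\sqrt n\rfloor$ and at most one smaller part.
Altogether $O(\sqrt n)$ parts have been added, so by Lemma~\ref{le:F}(1)
\begin{equation}\label{eq:kn}
F_n(\bk^n)=e^{-nH(a,b)+o(n)},\qquad j(\bk^n)/n\to a.
\end{equation}
If $u_i>0$, then for large $n$ we have $k^n_i=\lfloor nu_i\rfloor-i$,
and no other part has this size. If $u_i=0$, then $k^n_i\le\sqrt n$.
Thus $k^n_i/n\to u_i$ for every $i$.

Let $O$ be an open neighbourhood of $\upsilon$. There is $\epsilon>0$
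such that, for large $n$, the conditions $U^n=\bk^n$ and
$\norm{R^n/n-\bfr}_1<2\epsilon$ imply $X^n\in O$. Take any $m\ge0$ such
that $u_1,\ldots,u_m$ are positive and $\sum_{i>m}r_i<\epsilon$. The
condition on $R^n$ holds if $\abs{R^n_i/n-r_i}<2^{-i}\epsilon$ for
$i\le m$ and all the other components are trees. For large $n$ the first
$m$ components are not involved in ties, so \eqref{eq:law} and
\eqref{eq:xi} give
\begin{equation}\label{eq:lower}
\bP(X^n\in O)\ge F_n(\bk^n)\prod_{i\le m}\Bigl[W_{k^n_i}(\lambda)\,
\bP\bigl(\abs{\xi^n_{k^n_i}/n-r_i}<2^{-i}\epsilon\bigr)\Bigr].
\end{equation}
By \eqref{eq:xi} and Lemma~\ref{le:W}(2), for $i\le m$ and $s\in\R$,
\[
n^{-1}\log W_{k^n_i}(\lambda)\to-K_c(u_i),\qquad
n^{-1}\log\bE\exp\bigl(s\xi^n_{k^n_i}\bigr)\to K_c(u_i)-K_{ce^s}(u_i).
\]
The second limit is finite and differentiable in $s$, and its Legendre
transform at $r_i$ is $J(u_i,r_i)-K_c(u_i)$. By (B), the $i$-th bracket
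in \eqref{eq:lower} is at least $e^{-nJ(u_i,r_i)+o(n)}$. Together with
\eqref{eq:kn}, this yields
\[
\liminf_n\frac1n\log\bP(X^n\in O)\ge-H(a,b)-\sum_{i\le m}J(u_i,r_i).
\]
Take $m$ to be the number of positive $u_i$ if that number is finite,
and let $m\to\infty$ otherwise. The right-hand side becomes
$-I(\upsilon)$. The first assertion of the theorem now follows from (C).

\medskip\noindent\emph{The metrics $d_\chi$.}
By convexity, $\chi(x)\le\chi(1)x$ on $[0,1]$, so
$d_\chi(\bfr,\bfr')\le(1\vee\chi(1))\norm{\bfr-\bfr'}_1$ on $\mathbb S$.
On $\mathbb S_1$, coordinatewise convergence is uniform because
$u_i\le1/i$. It then implies convergence in $d_\chi$, because
$\norm{\bu-\bu'}_1\le2$ and $\chi(x)=o(x)$. Thus the identity map from
our topology to the one defined by $d_\chi$ is continuous, and the
contraction principle gives the second assertion.
\end{proof}

\section*{References}
\begingroup
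\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

Andreis, L., K\"onig, W. and Patterson, R.\,I.\,A. (2021).
A large-deviations principle for all the cluster sizes of a sparse
Erd\H os--R\'enyi graph. \emph{Random Structures Algorithms}
\textbf{59}, 522--553.

Andreis, L. and Veshaj, M. (2026). Counting connected multitype graphs
with prescribed edge counts. arXiv:2606.17912.

Biskup, M., Chayes, L. and Smith, S.\,A. (2007).
Large-deviations/thermodynamic approach to percolation on the complete
graph. \emph{Random Structures Algorithms} \textbf{31}, 354--370.

Dembo, A. and Zeitouni, O. (1998). \emph{Large Deviations Techniques and
Applications}, 2nd ed. Springer, New York.

Flajolet, P. and Sedgewick, R. (2009). \emph{Analytic Combinatorics}.
Cambridge University Press.

O'Connell, N. (1998). Some large deviation results for sparse random
graphs. \emph{Probab. Theory Related Fields} \textbf{110}, 277--285.

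Puhalskii, A.\,A. (2005). Stochastic processes in random graphs.
\emph{Ann. Probab.} \textbf{33}, 337--412. arXiv:math/0402183.

Stepanov, V.\,E. (1970). On the probability of connectedness of a random
graph $\mathcal G_m(t)$. \emph{Theory Probab. Appl.} \textbf{15},
55--67.

Sun, W. (2023). A conditional compound Poisson process approach to the
sparse Erd\H os--R\'enyi random graphs: moderate deviations.
arXiv:2310.06348.

\endgroup
\end{document}
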